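\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\def\GG{{\mathbb G}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\OO{\mathcal{O}}
\def\WW{\mathcal{W}}
\def\VV{\mathcal{V}}

\begin{document}
\title{Infinite transitivity without special automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
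\subjclass[2020]{Primary 14J50, 14R20; Secondary 11E04, 14F22, 20F55}
\keywords{Affine variety, automorphism, transitivity, rigidity, quadratic form}

\begin{abstract}
Arzhantsev proved that if a quasiaffine variety $X$ of dimension at least $2$ has a nontrivial $\GG_a$- or $\GG_m$-action and $\Aut(X)$ is $2$-transitive on an open orbit, then $\SAut(X)$ is transitive on this orbit. He conjectured that the first hypothesis is superfluous. We disprove this conjecture. Over the field of algebraic numbers we construct an affine hypersurface which has no nontrivial $\GG_a$- or $\GG_m$-action and whose automorphism group is infinitely transitive on a Zariski open subset.
\end{abstract}

\maketitle

\section{Introduction}

A group acting on a set is called $m$-transitive if any $m$ distinct points can be sent to any other $m$ distinct points in a prescribed order. It is infinitely transitive if this holds for every $m$. Let $X$ be an irreducible quasiaffine variety of dimension at least $2$ over an algebraically closed field of characteristic zero. The usual source of infinite transitivity on $X$ is the subgroup $\SAut(X)\subseteq\Aut(X)$ generated by all $\GG_a$-actions: as soon as this subgroup has an open orbit, it is infinitely transitive there; see \cite{AFKKZ,APS,FKZ}.

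A converse was obtained in \cite[Theorem~2]{Ar}. Suppose that $\Aut(X)$ has an open orbit $\OO$ and that $X$ carries a nontrivial action of $\GG_a$ or $\GG_m$. Then four properties of the action on $\OO$ are equivalent: $2$-transitivity of $\Aut(X)$, infinite transitivity of $\Aut(X)$, transitivity of $\SAut(X)$, and infinite transitivity of $\SAut(X)$. Conjecture~1 of \cite{Ar} predicts the same equivalence without any assumption on $\GG_a$- or $\GG_m$-actions. Problem~1 of that paper asks whether a quasiaffine variety with no such actions can have a transitive, $2$-transitive or infinitely transitive automorphism group.

Recently Perepechko \cite{Pe} showed that the neutral component of $\Aut(X)$ is a torus if $X$ is affine and rigid, that is, has no nontrivial $\GG_a$-action. This yields the conjecture for affine varieties over $\CC$, and over any field of infinite transcendence degree; see Proposition~\ref{pbig}. The argument gives nothing over $\overline{\QQ}$, where a discrete group might still be transitive on the points of a variety.

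We show that this really happens. There is an affine hypersurface $X$ over $\overline{\QQ}$ with no nontrivial $\GG_a$- or $\GG_m$-action such that $\Aut(X)$ has an open orbit and is infinitely transitive on it (Theorem~\ref{tmain}). Thus the conjecture is false, and the hypothesis in \cite[Theorem~2]{Ar} cannot be dropped even if one assumes infinite transitivity. All three questions of \cite[Problem~1]{Ar} have an affirmative answer over $\overline{\QQ}$ (Corollary~\ref{cmain}).

Our automorphisms are reflections in polynomial unit vectors of an anisotropic quadratic form. Such vectors do not move in families. Nevertheless they can involve all algebraic numbers, with denominators at all primes. Defining integers by polynomial points of quadrics is an idea that goes back to Denef \cite{De}. The denominators come from Brauer classes which vanish after reduction modulo a prime, a phenomenon studied for K3 surfaces in \cite{FHV}.

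The paper is organized as follows. Section~\ref{s1} introduces confined sets, which are Diophantine sets with an anisotropy condition at infinity. In Section~\ref{s2} we construct a large confined set, and in Section~\ref{s3} we turn it into a reflection group whose values at a general point contain a full special orthogonal group. The hypersurface $X$ is defined in Section~\ref{s4}. Its rigidity is deduced from Karpenko's theorem on non-ruled quadrics, which Totaro \cite{To} applied earlier to automorphisms of affine quadrics. The main results are proved in Section~\ref{s5}. The last section discusses other ground fields; the case of finite positive transcendence degree is left open.

In Sections~\ref{s1}--\ref{s5} we put $\KK=\overline{\QQ}$. A point is a $\KK$-point, and an absolute value is a nontrivial non-archimedean absolute value on $\KK$. The bilinear form of a quadratic form $q$ is normalized by $(e,e)=q(e)$. A vector $e$ with $q(e)=1$ is a \emph{unit vector}, and $r_e(x)=x-2(x,e)e$ is the reflection in $e$.

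\section{Confined sets and anisotropic forms} \label{s1}

Let $R$ be a $\KK$-domain. We say that a finite system of polynomials of degree at most $2$ over $R$ is \emph{definite} if their homogeneous parts of degree $2$ have no common nontrivial zero in any extension of $\Frac R$ of odd degree. By Springer's theorem, one quadratic form is definite if and only if it is anisotropic over $\Frac R$; see \cite{EKM} for this and other standard facts on quadratic forms. A subset of $R^n$ is \emph{confined} if it is contained in a coordinate projection of the set of $R$-solutions of a definite system.

\begin{lemma} \label{lconf}
\begin{enumerate}
\item[(i)] Finite sets are confined. So are subsets, finite products and finite unions of confined sets, and their images under polynomial maps over $R$.
\item[(ii)] If $\Sigma\subseteq R$ is confined and $\varphi$ is an anisotropic quadratic form on $R^n$, then $\varphi^{-1}(\Sigma)$ is confined.
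\item[(iii)] Let $R$ be free of rank $2^j$ over a $\KK$-subalgebra $P$, and let $\Sigma\subseteq R$ be confined. Then the coordinates of the elements of $\Sigma$ in a fixed basis form a confined subset of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) One-point sets, subsets and products are clear. Let $f_k(w)=0$ be a definite system. For polynomial images it suffices to adjoin, as new variables, either an affine-linear function $\ell(w)$ or all products $w_iw_j$, and to iterate. In the first case we add the equation $(w'-\ell(w))^2=0$. In the second case we take a symmetric matrix of variables $W$. Let $f_k^\sharp$ be the polynomial of degree at most $1$ obtained from $f_k$ by writing $W_{ij}$ for $w_iw_j$. We add the polynomials $w_iw_j-W_{ij}$, the $2\times2$ minors of $W$, and the squares $(f_k^\sharp)^2$. At a common zero of the quadratic parts we have $w=0$ and $W=c\,\xi\xi^{T}$. If $c\ne0$, then $\xi$ annihilates the quadratic parts of all $f_k$. So the new system is definite. Finally, $\Sigma\cup\Sigma'$ lies in the image of $\{0,1\}\times\Sigma\times\Sigma'$ under $(\epsilon,\sigma,\sigma')\mapsto\epsilon\sigma+(1-\epsilon)\sigma'$, and $\{0,1\}$ is given by $\epsilon^2=\epsilon$.

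(ii) If $\Sigma$ consists of values of $w_1$, add the equation $\varphi(x)=w_1$.

(iii) Expand the variables and the equations in the basis. If $L$ has odd degree over $\Frac P$, then $L\otimes_PR$ is a field of odd degree over $\Frac R$. Hence the expanded system is definite.
\end{proof}

The next lemma is a variant of a theorem of Colliot-Th\'el\`ene and Levine \cite[Th\'eor\`eme~3]{CL}. The number of forms is restricted there, so we include a proof.

\begin{lemma} \label{lgen}
Let $q_1,\ldots,q_m$ be a definite system of quadratic forms in $n$ variables over a field $F$. Then $s_1q_1+\ldots+s_mq_m$ is anisotropic over the rational function field $F(s_1,\ldots,s_m)$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. All closed points of the common zero locus $Z\subset\PP^{n-1}_F$ have even degree. The hypersurface $Y\subset\PP^{n-1}\times\AA^m$ given by $\sum s_kq_k=0$ is a vector bundle of rank $m-1$ over $\PP^{n-1}\setminus Z$. By localization and homotopy invariance, $\CH_m(Y)$ is generated by the cycles $z\times\AA^m$, where $z\in Z$ is a closed point, and the cycle $Y\cap(\ell\times\AA^m)$, where $\ell$ is an $F$-line. They all have even degree over $\AA^m$. An isotropic vector would give a cycle of degree one.
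\end{proof}

We note two consequences. First, by Lemma~\ref{lgen} and Springer's theorem, a confined set stays confined over any polynomial ring over $R$. Second, let $\bar f_k(w_0,w)$ be the quadratic homogenizations of a definite system. Applying the lemma to $w_0^2$ and the $\bar f_k$, we see that
\begin{equation} \label{egen}
w_0^2+\sum_k s_k\bar f_k(w_0,w)\quad\text{is anisotropic over } R[s].
\end{equation}

\section{Algebraic numbers in confined sets} \label{s2}

Let $E$ be the elliptic curve $y^2=x(x-1)(x-3)$. It has good reduction outside $2$ and $3$. It has no complex multiplication, since its $j$-invariant $21952/9$ is not an integer. Let
$$
A=\ZZ[1/6,\,x_1,\,y_1^{\pm1},\,x_2,\,y_2^{\pm1}]
$$
be the coordinate ring of $(E\setminus E[2])^2$ over $\ZZ[1/6]$, and put $F_0=\KK(E\times E)$. The ring $A$ is generated by the units $6,x_i,y_i$ and their inverses. We denote by $\Phi$ the set of fourteen forms
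$$
x_1\beta\,\xi_1^2-(x_1-1)\beta'\,\xi_2^2-\xi_3^2,\qquad \beta,\beta'\in\{1,\ x_2,\ x_2-1,\ x_2(x_2-1)\},
$$
where the pairs $(\beta,\beta')=(1,1)$ and $(x_2,x_2-1)$ are excluded.

\begin{lemma} \label{lbr}
The forms in $\Phi$ are anisotropic over $F_0$. For every maximal ideal $\mathfrak n\subset A$ of residue characteristic $p$ there are $\varphi\in\Phi$ and $\xi\in A^3\setminus\mathfrak nA^3$ with $\varphi(\xi)\in pA$.
\end{lemma}

\begin{proof}
The divisors of $x$ and $x-1$ are even, and the classes $[x],[x-1]$ form a basis of $H^1(E_\KK,\ZZ/2)$. The Brauer class of our conic is the image of
$$
[x_1\beta]\cup[(x_1-1)\beta']\in H^2((E\times E)_\KK,\ZZ/2).
$$
The Brauer group of a regular integral scheme embeds in that of its function field. So, by the Kummer sequence, the conic has an $F_0$-point only if this cup product is the class of a divisor. The N\'eron--Severi group is generated by the two factors and the diagonal. Thus the K\"unneth component $[x_1]\otimes[\beta']+[x_1-1]\otimes[\beta]$ would be either $0$ or $[x_1]\otimes[x_2-1]+[x_1-1]\otimes[x_2]$. These are the excluded cases.

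Now let $L=\FF_p(E\times E)$ and $P_i=(x_i,y_i)\in E(L)$. For a suitable basis of $E[2]$, the Kummer homomorphism
$$
\delta\colon E(L)\to H^1(L,E[2])=(L^\times/L^{\times2})^2
$$
sends a point $(x,y)\notin E[2]$ to $(x,x-1)$; see \cite[Section~X.1]{Si}. For $\rho\in\End_{\FF_p}(E)$ we have $\delta\circ\rho=M_\rho\circ\delta$, where $M_\rho$ is the matrix of $\rho$ on $E[2]$. The Frobenius endomorphism has degree $p$, so it is not an integer. Hence $\End_{\FF_p}(E)/2$ has dimension at least $2$. As it embeds in $\End(E[2])$, we can choose $\rho$ with $M_\rho\ne0,1$.

The point $P=P_1+\rho P_2$ then satisfies $\delta(P)=(x_1\beta,(x_1-1)\beta')$ for a pair which is not excluded. The identity $x(P)-(x(P)-1)-1=0$ shows that the corresponding form $\varphi$ is isotropic over $L$. It defines a smooth conic over the regular local ring $(A/pA)_{\mathfrak n}$. The Brauer class of this conic is zero, so the conic has a section. Clearing denominators and lifting to $A$, we obtain $\xi$.
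\end{proof}

Our next aim is to write all elements of $A$ as fractions whose terms lie in one confined set. We use polynomial maps between anisotropic spheres, in the spirit of the Hopf construction; cf.~\cite{Wo}.

\begin{proposition} \label{pcalc}
There are a $\KK$-domain $R$ with $F_0\subseteq\Frac R$, a finitely generated ring $R_0$ with $A\subseteq R_0\subseteq R$, and a confined set $\Sigma_0\subseteq R$ such that
\begin{enumerate}
\item[(a)] $R$ is free of rank a power of $2$ over a polynomial $\KK$-algebra;
\item[(b)] anisotropic forms over $F_0$ stay anisotropic over $\Frac R$;
\item[(c)] for every $f\in A$ and every maximal ideal $\mathfrak m\subset R_0$ there is $\mu\in R_0\setminus\mathfrak m$ with $\mu,\mu f\in\Sigma_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the field $\FF=F_0((a_1))((a_2))((a_1'))((a_2'))((m))((c))((\varepsilon))$. Anisotropic forms over $F_0$ stay anisotropic over $\FF$. For $z=(z_0,v)$ with $v=(v_1,v_2)$, put
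$$
\chi(v)=a_1v_1^2+a_2v_2^2,\qquad \psi(z)=z_0^2+\chi(v),
$$
and define $\chi',\psi'$ in the same way with $a_1',a_2'$. Let
$$
N=\langle1,a_1\rangle\otimes\langle1,a_2\rangle\otimes\langle1,a_1'\rangle\otimes\langle1,a_2'\rangle\otimes\langle1,m\rangle .
$$
The forms $\psi\perp cN$ and $\psi'\perp cN$ are anisotropic over $\FF$, since their coefficients are distinct squarefree monomials. Consider the spheres
$$
Y=\{\psi(z)+cN(\xi)=1\},\qquad Y'=\{\psi'(z)+cN(\xi)=1\}.
$$

Let $\mathcal G$ consist of the matrices $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}u^{\pm1}&0\\0&1\end{smallmatrix}\right)$ with $u\in\{6,x_1,y_1,x_2,y_2\}$. For each $g\in\mathcal G$ and each sign we construct a polynomial map $Y\to Y'$. Put
$$
h=1-\psi(z),\qquad z'=(1\mp mh,\ \varepsilon h\,gv).
$$
Then $1-\psi'(z')=h\sigma_\pm$, where
\begin{align*}
\sigma_\pm&=\pm2m-h\bigl(m^2+\varepsilon^2\chi'(gv)\bigr)\\
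&=\bigl(m^2\psi(z)-\varepsilon^2\chi'(gv)\bigr)+\varepsilon^2\chi'(gv)\psi(z)+m(\pm2-m).
\end{align*}
The first summand in the last line is a quadratic form congruent to $m^2\psi$ modulo $\varepsilon$. Completing the square and extracting two square roots in $\FF$, we write it as $\psi(Tz)$ with $T$ linear. Also $\pm2-m=\rho_\pm^2$ with $\rho_\pm\in\FF$.

View $z$ as the element $z_0+v_1i+v_2j$ of the quaternion algebra with $i^2=-a_1$, $j^2=-a_2$. Its norm form is $\langle1,a_1\rangle\otimes\langle1,a_2\rangle$, and $z$ has norm $\psi(z)$. Let $B_0$ be left multiplication by $Tz$. For $k=1,2$ let $B_k$ be right multiplication by $\varepsilon(gv)_kz$, and let $B_3$ be the scalar $\rho_\pm$. These operators and their adjoints commute pairwise. They are similitudes, and their multipliers $\beta_k$ satisfy
$$
\sigma_\pm=\beta_0+a_1'\beta_1+a_2'\beta_2+m\beta_3 .
$$
We use the classical doubling formula. If $B,C$ are commuting similitudes of a form $q$ with multipliers $\beta,\gamma$, then
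$$
\begin{pmatrix}B&-dC^*\\ C&B^*\end{pmatrix}
$$
is a similitude of $q\perp dq$ with multiplier $\beta+d\gamma$. Start with $B=B_0$ and apply it three times, with $d=a_1',a_2',m$ and with $C=B_1,B_2,B_3$ acting diagonally. The result is a matrix $M_\pm(z)$, polynomial in $z$, such that $N(M_\pm(z)\xi)=\sigma_\pm N(\xi)$. Hence $(z,\xi)\mapsto(z',M_\pm(z)\xi)$ maps $Y$ to $Y'$. Interchanging the $a_i$ with the $a_i'$ gives maps $Y'\to Y$. We also fix the initial point
$$
z=\bigl(\sqrt{1-a_2\varepsilon^2-c},\,0,\,\varepsilon\bigr),\qquad \xi=(1,0,\ldots,0)
$$
of $Y$, at which $h=c$.

Let $R_0$ be generated over $A$ by $a_i,a_i',m^{\pm1},c^{\pm1},\varepsilon^{\pm1}$, the coordinates of the initial point and the coefficients of our finitely many maps. Put $P_0=\KK[x_1,x_2,a_1,a_2,a_1',a_2',m,c,\varepsilon]$. The coefficients of $\chi(gv)$ and $\chi'(gv)$ lie in $\Frac P_0$. So all square roots we have used, including $y_1,y_2$, are square roots of elements of $\Frac P_0$. Therefore
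$$
R_0\subseteq R:=P_0[1/\Delta][\sqrt{\delta_1},\ldots,\sqrt{\delta_r}]\subset\FF
$$
for some nonzero $\Delta,\delta_i\in P_0$, with the $\delta_i$ independent modulo squares. Multiplying $\Delta$ by a power of $\varepsilon$, we make $\deg\Delta+1$ a power of $2$. A general linear projection of the hypersurface $\{\tau\Delta=1\}\subset\Spec P_0[\tau]$ makes $P_0[1/\Delta]$ free of rank $\deg\Delta+1$ over a polynomial ring. This proves~(a), and (b) is clear.

Let $\Sigma_0$ be the set of the coordinates $v_1,v_2$ of all points in $Y(R)\cup Y'(R)$. It is confined. Any $f\in A$ is a sum of Laurent monomials in $6,x_i,y_i$ with signs, so some word in $\mathcal G$ takes $(0,1)$ to $(f,1)$. Apply the corresponding maps to the initial point, alternating between $Y$ and $Y'$. Each step replaces $v$ by $\varepsilon h\,gv$ and $h$ by $h\sigma_\pm$. Since $\sigma_+-\sigma_-=4m$ is a unit of $R_0$, we can choose the signs so that $h$ never enters $\mathfrak m$. We end with $v=(\mu f,\mu)$, where $\mu\in R_0\setminus\mathfrak m$.
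\end{proof}

\begin{proposition} \label{plarge}
There are $d\ge1$ and a confined set $\Sigma\subseteq\KK[t_1,\ldots,t_d]$ such that for every point $b\in\AA^d$ the following holds.
\begin{enumerate}
\item[(i)] For every $\theta\in\KK$ there is $\sigma\in\Sigma$ with $\theta\sigma\in\Sigma$ and $\sigma(b)\ne0$.
\item[(ii)] The set $\{\sigma(b):\sigma\in\Sigma\}$ is unbounded for every absolute value.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work over the ring $R$ of Proposition~\ref{pcalc} and let $b$ be a point of $\Spec R$. In Steps~1 and~2, a \emph{fixed set} means a confined set, obtained from $\Sigma_0$ by Lemma~\ref{lconf}, which does not depend on $b$, on $\theta$ or on the absolute value.

\emph{Step 1: property (i).} Take $\mathfrak m$ containing the kernel of evaluation at $b$ on $R_0$. Then the elements $\mu$ given by~(c) satisfy $\mu(b)\ne0$. This settles the case $\theta\in\ZZ$. If $\sigma,\sigma'$ serve for $\theta,\theta'$, then $\sigma\sigma'$ serves for $\theta+\theta'$ in a larger fixed set. So, after adding one integer to $\theta$, we may assume that no conjugate of $\theta$ over $\QQ$ is a square root of $x_1(b)$.

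Let $f=(T-\theta)g\in\ZZ[T]$ be a nonzero integer multiple of the minimal polynomial of $\theta$, and put $\tilde f=(T+\theta)g$. The function $x_1$ is not a square in $F_0$, so the norm form of $R[\sqrt{x_1}]=R^2$ is anisotropic. The elements $f(\sqrt{x_1})$ and $\tilde f(\sqrt{x_1})$ have the same norm $\nu\in\ZZ[x_1]$. Choose $\mu_1$ for $\nu$ as in~(c). Then $\mu_1\tilde f(\sqrt{x_1})$ has norm $\mu_1\cdot\mu_1\nu$, so it lies in a fixed set by Lemma~\ref{lconf}(ii). Choose $\mu_2,\mu_3$ for the two components of $f(\sqrt{x_1})$, and let $\mu=\mu_1\mu_2\mu_3$. Both
$$
\zeta=\mu\,(\tilde f+f)(\sqrt{x_1})=2\mu\sqrt{x_1}\,g(\sqrt{x_1})
\quad\text{and}\quad
\theta\zeta=\mu\sqrt{x_1}\,(\tilde f-f)(\sqrt{x_1})
$$
lie in a fixed set. By the assumption on $\theta$, one of the two components of $\zeta$ does not vanish at $b$. We take it as $\sigma$.

\emph{Step 2: an element $\sigma$ of a fixed set with $|\sigma(b)|>1$.} Fix finitely many generators of the ring $R_0$. If none of them will do, then all values of $R_0$ at $b$ have absolute value at most $1$. The ideal $\mathfrak m=\{f\in R_0:|f(b)|<1\}$ is then maximal, because $R_0/\mathfrak m$ embeds in $\overline{\FF}_p$ for some prime $p$. Apply Lemma~\ref{lbr} to $\mathfrak m\cap A$, write $\varphi(\xi)=pf$, and choose $\mu$ for $f$ as in~(c). We have
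$$
\varphi\bigl(\mu\xi/\sqrt p\,\bigr)=\mu\cdot\mu f .
$$
By (b) and Lemma~\ref{lconf}(ii), the vector $\mu\xi/\sqrt p$ lies in a fixed set. One of its coordinates has absolute value $|p|^{-1/2}>1$ at $b$.

\emph{Step 3: property (ii).} Let $\Sigma_1\subseteq R$ be a confined set which suffices for both steps. Choose a definite system in $w$ such that $w_1$ takes all the values $\sigma^2/4$, $\sigma\in\Sigma_1$, on its solutions. Add a variable $\eta$ and the equation $\eta^2-w_1=0$. Let $q$ be the form~\eqref{egen}, with $s_1$ the coefficient of this last equation, and let $q'$ be obtained by substituting $s_1+1$ for $s_1$. Let $\Sigma_2\subseteq R[s]$ consist of $\Sigma_1$ and all coordinates of all unit vectors of $q$ and $q'$ over $R[s]$. This set is confined.

Fix a point $b$ of $\Spec R[s]$ and an absolute value. Passing to $q'$ and $s_1+1$ if necessary, we may assume $|s_1(b)|\ge1$. Take $\sigma$ from Step~2. There are unit vectors $e_0=(1,w,\sigma/2)$ and $e_1=(1,w,-\sigma/2)$, and $\tau=2(e_0,e_1)=2-s_1\sigma^2$ satisfies $|\tau(b)|>1$. The recursion $e_{k+1}=\tau e_k-e_{k-1}$ produces unit vectors. For $k\ge1$ the first coordinate of $e_k(b)$ has absolute value $|\tau(b)|^{k-1}$.

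Thus $\Sigma_2$ has properties (i) and (ii) at all points of $\Spec R[s]$. The ring $R[s]$ is free of rank a power of $2$ over a polynomial ring $P$, and every point of $\Spec P$ lifts to $\Spec R[s]$. Both properties pass to the set of coordinates provided by Lemma~\ref{lconf}(iii).
\end{proof}

\section{Reflection groups over polynomial rings} \label{s3}

We call a polynomial \emph{multi-affine} if it has degree at most $1$ in each variable. Let $Q(t,x)$ be a quadratic form in $x=(x_1,\ldots,x_n)$ over $\KK[t]=\KK[t_1,\ldots,t_d]$. Put
$$
\alpha=x_1+\ldots+x_n,\qquad \Lambda=\{e\in\KK[t]^n:\ \alpha(e)=1,\ Q(t,e)=0\}.
$$
Let $\WW$ be the group with generators $r_e$, $e\in\Lambda$, and relations $r_e^2=1$. For $(b,c)\in\AA^d\times\AA^1$ the vectors $e(b)$ are unit vectors of the form $q_{b,c}=\alpha^2+cQ(b,x)$, so $\WW$ acts on $\KK^n$ by reflections. For $\theta\in\KK$ let $\WW_\theta$ be the normal subgroup generated by all $r_er_{e'}$ with $e\equiv e'$ modulo $t_1-\theta$. For a finite set $\Theta\subset\KK$ we put $\WW_\Theta=\bigcap_{\theta\in\Theta}\WW_\theta$, with $\WW_\varnothing=\WW$.

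\begin{proposition} \label{prefl}
There are $d\ge1$, $n\ge5$, a multi-affine $Q(t,x)$ as above and a nonempty open set $U\subseteq\AA^d\times\AA^1$ such that
\begin{enumerate}
\item[(a)] the restriction of $Q$ to the hyperplane $\alpha=0$ is anisotropic over $\KK(t)$;
\item[(b)] for $(b,c)\in U$ the form $q_{b,c}$ is nondegenerate, and the image of $\WW_\Theta$ contains the group $\SO(q_{b,c})(\KK)$ whenever $t_1(b)\notin\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the form.} Take $\Sigma$ from Proposition~\ref{plarge} and adjoin $0$, $1$ and all elements $t_1\sigma-\sigma'$ with $\sigma,\sigma'\in\Sigma$. Properties (i) and (ii) persist. Moreover, for all $b$ and $\theta$ the new set $\Sigma$ contains an element $(t_1-\theta)\sigma$ with $\sigma(b)\ne0$.

Choose a definite system in $w$ such that $(w_1,\ldots,w_4)$ takes all the values $(\sigma_1^2,\ldots,\sigma_4^2)$, $\sigma_k\in\Sigma$, on its solutions. After a translation by a solution with $w_1=\ldots=w_4=0$, the origin is a solution. Add variables $\xi_1,\ldots,\xi_4$ and the equations $\xi_k^2=w_k$, and homogenize by $w_0$. We get quadratic forms $q_k$ without the term $w_0^2$, the first four of which are $\xi_k^2-w_kw_0$. We modify this system twice.

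For $i\ge1$ and every monomial $\mu$ in $t$ up to a large degree, introduce a variable $w_{i,\mu}$, with $w_{i,1}=w_i$. Replace each term $\mu w_iw_j$, $i\ge1$, by $w_{i,\mu}w_j$. Add the products of all linear forms $w_{i,t_j\mu}-t_jw_{i,\mu}$ with all variables $w_{k,\nu}$. These products force $w_{i,\mu}=\mu w_i$. So the common zeros correspond to the old ones, and now all coefficients have degree at most $1$ in $t$. We again write $w$ for the list of all $w_{i,\mu}$.

Next let $z_1,\ldots,z_l$ be all variables other than $w_0$, and let $\epsilon_0,\ldots,\epsilon_l$ be the basis dual to $w_0,z_1,\ldots,z_l$. Introduce variables $\omega_i$ with dual vectors $\epsilon_i'$ for $1\le i\le l$. Replace $q_k$ by
$$
q_k-\sum_iq_k(\epsilon_0+\epsilon_i)\,z_i\omega_i ,
$$
and add the forms $\omega_i(\omega_i-w_0)$. Nothing changes on the subspace $\omega=0$, and the system is still definite on $w_0=0$. All forms vanish on the vectors $\epsilon_0$, $\epsilon_0+\epsilon_i'$ and $\epsilon_0+\epsilon_i+\epsilon_i'$, which form a basis $e_1,\ldots,e_n$. In the corresponding coordinates $x$ we have $w_0=\alpha$, and no squares $x_i^2$ occur.

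Let $Q=\sum s_kq_k$ be the generic combination of the resulting forms, and append the variables $s_k$ to the list $t$. Then $Q$ is multi-affine. Lemma~\ref{lgen} gives~(a) and shows that $\alpha^2+cQ$ is anisotropic over $\KK(t,c)$. In particular this form is nondegenerate, and the products $(e_i,e_j)$ of distinct basis vectors are nonconstant. We define $U$ by the conditions that $q=q_{b,c}$ is nondegenerate, that $(e_i,e_j)\ne0,\pm1$ for $i\ne j$, and that $a_k:=cs_k(b)\ne0$ for $k\le4$.

Fix $(b,c)\in U$ and let $H$ be the image of $\WW$. On the subspace $\omega=0$ we have
$$
q=q'(w_0,w)+a_1\xi_1^2+\ldots+a_4\xi_4^2 .
$$
For every $\xi\in\Sigma^4$ there is $w$ such that all the vectors $(1,w,\pm\xi_1,\ldots,\pm\xi_4)$ of this subspace belong to $\Lambda$.

\emph{Step 2: $H$ contains a one-parameter subgroup.} By property~(i) there are $\xi_1,\xi_2\in\Sigma$ such that $\ell=(0,0,\xi_1,\xi_2,0,0)(b)$ is a nonzero isotropic vector. For $u\in\ell^\perp$ consider the Eichler transformation
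$$
E_u(x)=x+(x,\ell)u-(x,u)\ell-\tfrac12q(u)(x,\ell)\ell .
$$
The map $u\mapsto E_u$ is a homomorphism $\ell^\perp\to\SO(q)$ with kernel $\KK\ell$, and $gE_ug^{-1}=E_{gu}$ for every isometry $g$ fixing $\ell$. Both $e=(1,w,\xi_1,\xi_2,0,1)(b)$ and $e-2\ell=E_{2e}(e)$ lie in $\Lambda(b)\cap\ell^\perp$. Hence $H$ contains $r_{e-2\ell}\,r_e=E_{4e}$.

Put $L=\{u\in\ell^\perp:E_u\in H\}$. This additive group is stable under the operators $1-r_f\colon u\mapsto2(u,f)f$ for $f\in\Lambda(b)\cap\ell^\perp$. Consider the group $J=\{\lambda\in\KK:\lambda e\in L\}$, which contains $4$, and the ring $B=\{\rho\in\KK:\rho J\subseteq J\}$.

Let $\eta\in\Sigma$, and take $f^\pm=(1,w',0,0,\pm\eta,\delta)(b)\in\Lambda(b)\cap\ell^\perp$. Since $a_4\ne0$, we can choose $\delta\in\{1,-1\}$ so that $\kappa=(e,f^+)=(e,f^-)$ is nonzero. Put $\tau=2(f^+,f^-)=2-4a_3\eta(b)^2$. Applying to $\lambda e$ the operators for $f^+,f^-,f^+,\ldots$ and finally the one for $e$, we obtain
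$$
4\kappa^2\tau^j\in B\qquad\text{for all } j\ge0 .
$$
So $\Frac B$ contains $a_3\eta(b)^2$ for all $\eta\in\Sigma$. By~(i) it contains all squares, that is, $\Frac B=\KK$. If $B\ne\KK$, then $B$ lies in the valuation ring of an absolute value. This gives $|\tau|\le1$ for all $\eta$, contrary to~(ii). Thus $B=J=\KK$, and $H$ contains $E_{\lambda e}$ for every $\lambda\in\KK$.

\emph{Step 3: $H$ contains $\SO(q)$.} The $H$-conjugates of this one-parameter group generate a closed connected subgroup contained in $H$. Its Lie algebra is a nonzero $H$-invariant subspace $\mathfrak h\subseteq\mathfrak{so}(q)=\bigwedge^2\KK^n$. We check that the latter module is irreducible; this is a case of Steinberg's theorem on exterior powers of reflection representations.

The plane $\Pi=\langle e_i,e_j\rangle$ is nondegenerate and irreducible under $r_{e_i},r_{e_j}$. So $\bigwedge^2\Pi$ is an isotypic component in the orthogonal decomposition $\bigwedge^2\Pi\oplus(\Pi\otimes\Pi^\perp)\oplus\bigwedge^2\Pi^\perp$. Thus each $e_i\wedge e_j$ lies in $\mathfrak h$ or in $\mathfrak h^\perp$. By a dimension count, $\mathfrak h$ is spanned by some of these bivectors. For $k\ne i,j$ we have
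$$
(1-r_{e_k})(e_i\wedge e_j)=2(e_i,e_k)\,e_k\wedge e_j+2(e_j,e_k)\,e_i\wedge e_k ,
$$
with nonzero coefficients. It follows that $\mathfrak h$ contains all of them.

\emph{Step 4: the subgroups $\WW_\Theta$.} Let $\theta\ne t_1(b)$, and take $\eta=(t_1-\theta)\sigma\in\Sigma$ with $\sigma(b)\ne0$. Then $r_{f^+}r_{f^-}$ is a noncentral element of $\SO(q)$ which lies in the image of $\WW_\theta$. Since $n\ge5$, every proper normal subgroup of $\SO(q)$ is central. So the image of $\WW_\theta$ is $\SO(q)$. This group is perfect, and the commutator of two normal subgroups lies in their intersection. Assertion (b) follows by induction on the size of $\Theta$.
\end{proof}

\section{A rigid hypersurface} \label{s4}

We include $Q$ in a polynomial which, like the Markov--Hurwitz polynomial, is monic of degree $2$ in every variable. Its zero set will be singular along a torus, with an anisotropic tangent cone.

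Let $r$ be a large integer and $D=d+r$. We use symbols $p_0,\ldots,p_D$, where
$$
(p_1,\ldots,p_D)=(t_1,\ldots,t_d,u_1,\ldots,u_r).
$$
Consider the affine space whose coordinates are divided into the following \emph{blocks}:
$$
\{x_1,\ldots,x_n\},\qquad \{a_j,b_j\},\ \{a_j',b_j'\}\quad(0\le j\le D),\qquad \{z_i\}\quad(0\le i\le l).
$$
Let $\alpha_G$ be the sum of the coordinates in a block $G$, and let $w=\sum_G\alpha_G$. The conditions
$$
x=0,\quad z=0,\quad a_j=a_j'=-b_j=-b_j'=p_j,\quad p_0p_1\cdots p_D=1
$$
define a closed subvariety $S\cong\GG_m^D$ of codimension $n+3D+l+5$. We take the least $l\ge r$ for which this codimension has the form $2^k+1$. The number of blocks then grows at most linearly in $r$.

Put $c_{\{z_0\}}=0$ and $c_{\{z_i\}}=u_i$ for $1\le i\le r$. Choose pairwise distinct squarefree monomials in $u$ as follows: $c_G$ of degree $2$ for each remaining block $G$; then $c_0,\ldots,c_D$ and $c$ of degree $3$; and $c'$ of degree $6$. We require that $p_j$ does not occur in $c_j$, $c_{\{a_j,b_j\}}$ and $c_{\{a_j',b_j'\}}$. This is possible for large $r$. Define
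\begin{multline*}
F=w^2+\sum_{\{G,G'\}}(c_G+c_{G'})\alpha_G\alpha_{G'}+\sum_{j=0}^Dc_j(a_j-a_j')(b_j-b_j')\\
+c'(a_0\cdots a_D-1)(a_0'\cdots a_D'-1)+c\,Q(t,x),
\end{multline*}
where the first sum is over unordered pairs of distinct blocks. In this formula each symbol $p_j$ is replaced by the coordinate $a_j$, with two exceptions. In $c'$ it is replaced by $-b_j$. In the coefficient of $\alpha_G\alpha_{G'}$ with $a_j\in G\cup G'$ it is replaced by $a_j'$. These rules make $F-w^2$ multi-affine. From now on $t_j$ and $u_i$ also denote the corresponding coordinates among the $a_j$.

The polynomial $F$ is monic of degree $2$ in each coordinate. As a polynomial in $x$ it has degree $2$, with the nondegenerate quadratic part $\alpha^2+cQ$. Hence it is irreducible. We put
$$
X=\{F=0\}.
$$
Let $I$ be the ideal of $S$. Then $F\in I^2$, so $X$ is singular along $S$. The class of $F$ in $I^2/I^3$ is a quadratic form $H$ on the normal bundle of $S$ in the affine space.

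\begin{lemma} \label{lhess}
The form $H$ is anisotropic over $\KK(S)=\KK(t,u)$.
\end{lemma}

\begin{proof}
Put $\delta_j=a_j-a_j'$ and $\gamma=a_0\cdots a_D-1$. Write $x=\alpha e_1+x^\circ$ with $\alpha(x^\circ)=0$. As normal coordinates we use $w$, the $\alpha_G$ with $G\ne\{z_0\}$, the $\delta_j$, $\gamma$ and $x^\circ$. Since $Q(t,e_1)=0$, we have
\begin{multline*}
H=w^2+\sum_Gc_G\alpha_G(w-\alpha_G)+\sum_jc_j\delta_j\bigl(\alpha_{\{a_j,b_j\}}-\alpha_{\{a_j',b_j'\}}-\delta_j\bigr)\\
+c'\gamma\Bigl(\gamma-\sum_j\delta_j/p_j\Bigr)+c\,Q(t,x^\circ)+c\,\alpha\,\lambda(x^\circ),
\end{multline*}
where $\lambda$ is a linear form over $\KK[t]$.

Let $\nu$ be the monomial valuation of $\KK(t)(u)$ with values in $\ZZ^r$, ordered first by total degree and then lexicographically. Evaluate $H$ at a nonzero vector. By Proposition~\ref{prefl}(a), $\nu(Q(t,x^\circ))$ is twice the least valuation of a coordinate of $x^\circ$. So the diagonal terms
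$$
w^2,\quad c_G\alpha_G^2,\quad c_j\delta_j^2,\quad c'\gamma^2,\quad c\,Q(t,x^\circ)
$$
are not all zero, and the valuations of the nonzero ones are pairwise distinct modulo $2\ZZ^r$.

Each nonzero mixed term has valuation greater than the mean of the valuations of the two corresponding diagonal terms. This is seen by comparing the degrees in $u$ of the coefficients. For $c_G\alpha_Gw$ we need $2\deg c_G>\deg c_G$. For $c_j\delta_j\alpha_G$ and $c\,\alpha\lambda(x^\circ)$ we need $2\cdot3>3+2$. For $c'\gamma\delta_j/p_j$ we need $2\cdot5>6+3$. Hence the least valuation is attained by exactly one term, and the value of $H$ is nonzero.
\end{proof}

We use the following known result. \emph{The projective quadric of an anisotropic form of dimension $2^k+1$ over a field of characteristic zero is not ruled over that field.} Indeed, the first Witt index of such a form is $1$ by Hoffmann \cite{Ho}, and an anisotropic quadric with first Witt index $1$ is not ruled by Karpenko \cite{Ka}; see also \cite{To}.

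\begin{proposition} \label{prigid}
The smooth locus of $X$ contains no nonempty open subset of the form $Z\times\AA^1$.
\end{proposition}

\begin{proof}
The associated graded ring of the local ring of $X$ along $S$ is the coordinate ring of the cone $H=0$ over $\KK(S)$. It is a domain. So the order of vanishing along $S$ is a valuation $\ord$ of $\KK(X)$ with center $S$, and its residue field is the function field of the projective quadric $H=0$.

Suppose that $Z\times\AA^1$ is such a subset, with $Z$ affine. Let $\tau$ be the coordinate on $\AA^1$ and $L=\KK(Z)$, so that $\KK[X]\subseteq L[\tau]$. We claim that $\ord$ is nontrivial on $L$. Assume it is trivial. If $\ord\tau<0$, then $\KK[X]\subseteq L$, which is absurd. If $\ord\tau\ge0$, then the center $S$ meets $Z\times\AA^1$, although it consists of singular points. This proves the claim.

Let $\partial=d/d\tau$. Some nonzero multiple of $\partial$ preserves $\KK[X]$, so $\ord(\partial f)-\ord(f)$ is bounded below. Hence $\partial$ induces a nonzero homogeneous locally nilpotent derivation of the graded domain $\gr L[\tau]$. Its kernel contains the initial forms of the elements of $L$, some of which have nonzero degree. It also contains all units, and therefore the subring $\KK[S]$.

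Invert all nonzero homogeneous elements of the kernel. By the local slice construction we obtain a ring $L_0[\lambda^{\pm1}][\bar\tau]$. Here $L_0\supseteq\KK(S)$ is a field in degree zero, $\lambda$ and $\bar\tau$ are homogeneous and algebraically independent over $L_0$, and $\deg\lambda\ne0$. The residue field of $\ord$ consists of the homogeneous fractions of degree zero. So it equals $L_0(\lambda^i\bar\tau^j)$ for some $i$ and some $j\ne0$. Thus the quadric $H=0$ is ruled over $\KK(S)$. This contradicts Lemma~\ref{lhess} and the choice of $l$.
\end{proof}

\section{Main results} \label{s5}

\begin{theorem} \label{tmain}
The irreducible affine hypersurface $X$ over $\overline{\QQ}$ constructed in Section~\ref{s4} has the following properties.
\begin{enumerate}
\item The group $\Aut(X)$ has a Zariski open orbit $\OO$ and is infinitely transitive on it.
\item Neither $X$ nor $\OO$ admits a nontrivial action of $\GG_a$ or $\GG_m$. In particular, the group $\SAut(X)$ is trivial.
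\end{enumerate}
Hence Conjecture~1 of \cite{Ar} is false.
\end{theorem}

We begin by describing two kinds of elements of $\Gamma=\Aut(X)$. For a coordinate $v$ we write $F_v=\partial F/\partial v$. The substitution $v\mapsto v-F_v$ preserves $F$ and defines the Vieta involution $\iota_v\in\Gamma$. Next let $e\in\Lambda$, and let $\partial_e$ be the derivative in $x$ along $e(t)$. Replacing $x$ by $x+\lambda e$ changes $F$ by $\lambda\,\partial_eF+\lambda^2$. So $x\mapsto x-(\partial_eF)\,e$ is an involution of $X$. These involutions define an action of $\WW$ on $X$, and $\WW_\theta$ fixes every point with $t_1=\theta$.

Let $\pi$ be the projection of $X$ which forgets $x$. Let $X^\circ\subseteq X$ be the nonempty open set where $(t,c)\in U$ and some $F_{x_i}$ is nonzero. The map $\pi$ is smooth on $X^\circ$, and we put $\VV=\ker d\pi$ there. A fibre of $\pi|_{X^\circ}$ is an affine quadric with quadratic part $q_{t,c}$, from which the center is removed if it lies on the quadric. The group $\WW$ acts on it by the linear reflections about the center. By Witt's theorem the fibre is one orbit of $\SO(q_{t,c})$.

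For a finite set $M\subset X$ let $\Gamma_M$ be its pointwise stabilizer. Proposition~\ref{prefl}(b) with $\Theta=t_1(M)$ gives the following statement.
\begin{itemize}
\item[$(*)$] If $P\in X^\circ$ and $t_1(P)\notin t_1(M)$, then $\Gamma_MP$ contains the fibre of $\pi|_{X^\circ}$ through $P$.
\end{itemize}

\begin{lemma} \label{lopen}
There is a nonempty open set $X'\subseteq X^\circ$ such that the orbit $\Gamma_MP$ is open in $X$ for every finite set $M\subset X$ and every $P\in X'$ with $t_1(P)\notin t_1(M)$.
\end{lemma}

\begin{proof}
In this proof $v$ runs over the coordinates other than the $x_i$. We first check that $F_v$ is nonconstant on a general fibre of $\pi$. The vector field $F_{x_2}\partial_{x_1}-F_{x_1}\partial_{x_2}$ is tangent to the fibres. It takes $F_v$ to an element of $I$ whose class in $I/I^2$ is the pairing, with respect to $H$, with the vector
$$
4(e_1,e_v)e_2-4(e_2,e_v)e_1 .
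$$
Here $e_1,e_2,e_v$ are the images of $\partial_{x_1},\partial_{x_2},\partial_v$ in the normal bundle. They are unit vectors of $H$. Since $H$ is anisotropic and $-1$ is a square, no two unit vectors are orthogonal. As $e_1,e_2$ are independent, the class is nonzero. Since $F\in I^2$, the derivative of $F_v$ does not vanish identically on $X$.

Let $X'$ be the set of $P\in X^\circ$ such that, for all $v$, we have $\iota_vP\in X^\circ$ and $dF_v|_\VV\ne0$ both at $P$ and at $\iota_vP$. Given $P$ and $M$, choose an irreducible locally closed subvariety $Z$ of maximal dimension contained in
$$
\Gamma_MP\cap X'\cap\{t_1\notin t_1(M)\}.
$$
Let $g$ be the identity or one of the $\iota_v$, and suppose that $t_1(gP')\notin t_1(gM)$ for general $P'\in Z$. Apply $(*)$ to $gP'$ and $gM$. We see that $\Gamma_MP$ contains the fibres of $\pi g$ on $g^{-1}X^\circ$ through general points of $Z$. The union of these fibres is an irreducible constructible set. By maximality it has the same closure as $Z$. Hence $T_{P'}Z\supseteq\ker d(\pi g)$ for general $P'\in Z$.

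This applies to the identity and to $\iota_v$ for $v\ne t_1$, because these maps preserve $t_1$. In particular $T_{P'}Z\supseteq\VV$. So $t_1\circ\iota_{t_1}=t_1-F_{t_1}$ is nonconstant on $Z$, and the argument applies to $\iota_{t_1}$ as well. Finally, $d\pi$ maps $\ker d(\pi\iota_v)=d\iota_v(\VV)$ onto the line spanned by $\partial_v$. Therefore $T_{P'}Z=T_{P'}X$. The orbit contains a nonempty open set, so it is open.
\end{proof}

\begin{lemma} \label{lsep}
The functions $t_1\circ g$, $g\in\Gamma$, generate the field $\KK(X)$.
\end{lemma}

\begin{proof}
Let $L$ be the $\Gamma$-invariant subfield which they generate over $\KK$. If a polynomial $f$ has degree at most $1$ in a coordinate $v$, then
\begin{equation} \label{ediff}
D_vf:=f-f\circ\iota_v=f_vF_v ,
\end{equation}
and $F_v$ is nonzero on $X$. In particular $F_{t_1}=D_{t_1}t_1\in L$. For distinct $i,j\in\{0,\ldots,r\}$ the derivatives
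$$
\kappa_i=F_{t_1z_i}=2+c_{\{a_1,b_1\}}+c_{\{z_i\}},\qquad g_{ij}=F_{z_iz_j}=2+c_{\{z_i\}}+c_{\{z_j\}}
$$
are nonzero polynomials in $u$. We have
$$
D_{z_i}F_{t_1}=\kappa_iF_{z_i},\qquad D_{z_i}D_{z_j}D_{z_i}F_{t_1}=g_{ij}^2\kappa_iF_{z_i},
$$
so $g_{ij}^2\in L$. For distinct $i,j\ge1$ put $g=2+u_i$ and $g'=2+u_j$. Then $L$ contains $g^2$, $g'^2$ and $(g+g'-2)^2$. No nontrivial change of signs of $g,g'$ fixes the last element, so these three generate $\KK(g,g')$. Thus all $u_i$ lie in $L$, and so does $F_{z_0}$.

Now $F_v\in L$ for every coordinate $v$. If $v$ is one of the $u_i$, we use $F_v=D_vv$. Otherwise $D_vF_{z_0}=(2+c_G)F_v$, where $G$ is the block of $v$. All partial derivatives of $F$ of positive order are multi-affine. By~\eqref{ediff} and induction they all lie in $L$.

Let $V$ be the space of linear forms whose restrictions to $X$ lie in $L$. Suppose that $F\notin\KK[V]$. Then some derivative $f$ of $F$, possibly of order zero, is not in $\KK[V]$, while all first derivatives of $f$ are. Such an $f$ is the sum of an element of $\KK[V]$ and a linear form outside $V$. This contradicts $f|_X\in L$. So $F\in\KK[V]$. By Proposition~\ref{prigid} the variety $X$ is not a product with $\AA^1$. Hence $V$ contains all linear forms.
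\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Lemma~\ref{lopen} with $M=\varnothing$, the set $X'$ lies in one open orbit $\OO$, which is smooth. We prove $m$-transitivity on $\OO$ by induction on $m$.

Let $P_1,\ldots,P_m\in\OO$ be distinct, with $m\ge2$. The group $\Gamma$ permutes transitively the irreducible components of the closure of the orbit of this tuple in $\OO^m$. The orbit is dense in each component $Z$, and each projection $Z\to\OO$ is dominant. We claim that the tuple can be moved to a position where
\begin{equation} \label{epos}
P_m\in X'\quad\text{and}\quad t_1(P_m)\ne t_1(P_i)\ \text{ for } i<m .
\end{equation}
Let $m=2$. By Lemma~\ref{lsep}, finitely many functions $t_1\circ g$ separate the points of a dense open set $\OO_1\subseteq\OO$. A general point of $Z$ is a pair of distinct points of $\OO_1$. So for some $g$ the conditions~\eqref{epos} hold on a nonempty open subset of $gZ$. If $m\ge3$, then $\Gamma$ is $2$-transitive by induction. All projections $Z\to\OO^2$ are then dominant, and~\eqref{epos} holds at a general point of $Z$. The claim is proved.

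By Lemma~\ref{lopen}, all orbits of the pointwise stabilizer of $P_1,\ldots,P_{m-1}$ on the irreducible variety $\OO\setminus\{P_1,\ldots,P_{m-1}\}$ are open. So there is just one such orbit. This proves~(1).

A nontrivial $\GG_a$-action on $X$ or on $\OO$ would give an open subset $Z\times\AA^1$ in the smooth locus of $X$, contrary to Proposition~\ref{prigid}. If one of these varieties had a nontrivial $\GG_m$-action, then by~(1) and \cite[Theorem~2]{Ar} its special automorphism group would be transitive on $\OO$. But this group is trivial.
\end{proof}

Recall that an automorphism of a quasiaffine variety is locally finite if every regular function lies in a finite dimensional invariant subspace. Such an automorphism belongs to an affine algebraic group acting on the variety \cite[Proposition~3]{Ar}. If there are no nontrivial $\GG_a$- or $\GG_m$-actions, it therefore has finite order. Applying this to $\OO$, we answer \cite[Problem~1]{Ar}.

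\begin{corollary} \label{cmain}
There is a smooth irreducible quasiaffine variety over $\overline{\QQ}$ of dimension at least $2$ such that all its locally finite automorphisms have finite order, while its automorphism group is infinitely transitive on the whole variety.
\end{corollary}

\section{Concluding remarks and questions} \label{s6}

The choice of the ground field matters. The following statement is a direct consequence of Perepechko's theorem.

\begin{proposition} \label{pbig}
Let $k\subsetneq K$ be algebraically closed fields of characteristic zero, and let $Y$ be an irreducible affine $K$-variety of positive dimension which is defined over $k$. If $\Aut(Y)$ has an open orbit, then $Y$ admits a nontrivial $\GG_a$- or $\GG_m$-action.
\end{proposition}

\begin{proof}
The open orbit contains a $k$-point and a point which is not defined over $k$. So some automorphism is not defined over $k$. Spreading it out gives a nonconstant family of automorphisms parametrized by an irreducible variety. Hence the neutral component of $\Aut(Y)$ is nontrivial. If $Y$ is rigid, this component is a torus by \cite[Theorem~1.2]{Pe}.
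\end{proof}

Thus the conjecture holds for affine varieties over fields of infinite transcendence degree over $\QQ$, and it fails in transcendence degree zero. We have not decided the intermediate case. Lemma~\ref{lbr} supplies denominators only at valuations of positive residue characteristic, and any larger field has other valuations too.

\begin{problem}
Does Conjecture~1 of \cite{Ar} hold over the algebraic closure of $\QQ(\lambda_1,\ldots,\lambda_s)$ for $s\ge1$?
\end{problem}

The dimension of our hypersurface is very large, and we made no attempt to reduce it.

\begin{problem}
Find the least positive dimension of a rigid quasiaffine variety over $\overline{\QQ}$ with a $2$-transitive automorphism group.
\end{problem}

\end{document}
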